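# Type-II matrices in Bose–Mesner algebras: a sharp dimension bound and its equality cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Godsil proved that strongly regular graphs and antipodal distance-regular graphs of diameter three on more than four vertices have finitely many type-II matrices in their Bose–Mesner algebras, up to scalars. We treat all commutative association schemes. For a $d$-class scheme with $d\ge2$ on more than four points, these matrices form a variety of dimension at most $d-2$. For $d\ge3$, equality holds exactly for amorphic schemes and one nonsymmetric three-class family. This decides finiteness for every three-class scheme. In particular, every distance-regular graph of diameter three has at most 20 type-II matrices up to scalars. We also obtain exact counts and answer the closing question of Chan and Godsil in the negative.

## 1. Introduction

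An $n\times n$ complex matrix $W$ without zero entries is *type II* if $WW^{(-)T}=nI$, where $W^{(-)}$ is the entrywise inverse. Spin models and complex Hadamard matrices are examples.

Throughout, $\mathcal A$ is the Bose–Mesner algebra of a commutative, not necessarily symmetric, association scheme with **$d\ge2$ classes on $n>4$ points**. Its adjacency matrices $A_0=I,\dots,A_d$ have valencies $k_i$, and its primitive idempotents $E_0=J/n,\dots,E_d$ have ranks $m_j$. The eigenmatrix $P$ is defined by $A_i=\sum_jP_{ji}E_j$. Put
$$\mathcal T=\{W\in\mathcal A: W\text{ is type II and has diagonal entries }1\}.$$
This affine variety parametrizes the type-II matrices of $\mathcal A$ up to scalars.

### Previous results

- Chan and Godsil [3, §§8–9] determined the finite set $\mathcal T$ for strongly regular graphs. They proved that $\mathcal T$ is finite for antipodal distance-regular graphs of diameter three, using computer-calculated resultants of degree at most 30. Chan [2] studied the complex Hadamard matrices in these two cases.
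- Ikuta and Munemasa determined $\mathcal T$ for one family of symmetric three-class schemes [9]. They also classified the complex Hadamard matrices, though not all type-II matrices, in nonsymmetric three-class schemes [10].
- Haagerup [8] proved that for a cyclic group of prime order, and for its cyclotomic schemes, $\mathcal T$ consists of $\binom{2d}{d}$ points counted with multiplicity.

I know of no earlier finiteness theorem covering all distance-regular graphs of diameter three, and no sharp bound on $\dim\mathcal T$ for general schemes.

### New results

Two kinds of scheme are exceptional.

A symmetric scheme is *amorphic* if every fusion of its nontrivial relations is again a scheme. For $d\ge3$, this is known to hold exactly when the relations are all of Latin square type or all of negative Latin square type (Ivanov; Ito, Munemasa and Yamada; see [6]). Equivalently, there is a real $s$ with $s^2=n$ such that, after renumbering the idempotents,
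$$A_i+g_iI=g_isE_0+sE_i,\qquad g_i=\frac{k_i}{s-1}\qquad(1\le i\le d).\tag{1}$$
Note that $\sum g_i=s+1$.

Call a scheme *of skew type* if $d=3$ and, for some numbering and some $\varepsilon=\pm1$,
$$A_3=A_2^T,\qquad(\varepsilon I+A_1)(A_2-A_3)=0,\qquad \varepsilon I+A_1+A_2-A_3\ \text{ is a Hadamard matrix}.$$
Infinitely many examples with $\varepsilon=1$ come from Bush-type Hadamard matrices [10].

**Theorem 1.**

(a) $\dim\mathcal T\le d-2$.

(b) If $d\ge3$, equality holds if and only if the scheme is amorphic or of skew type.

(c) In these two cases, the union of the $(d-2)$-dimensional components of $\mathcal T$ is, respectively,
$$\Big\{I+\sum_{i\ge1}x_iA_i:\ \sum g_ix_i=\sum g_ix_i^{-1}=1\Big\}\qquad\text{and}\qquad\{I+\varepsilon A_1+x(A_2-A_3):x\ne0\}.$$

The hypothesis $n>4$ is needed, since the 4-cycle has the family $I+xA_1-A_2$.

A distance-regular graph of diameter $d\ge3$ has at least four distinct eigenvalues, so its scheme is not amorphic. Hence $\dim\mathcal T\le d-3$ for all such graphs. Together with Theorem 3 below, Theorem 1 gives the following.

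**Corollary 2.** For a three-class scheme, $\mathcal T$ is infinite if and only if the scheme is amorphic or of skew type. Otherwise $|\mathcal T|\le20$. In particular, $|\mathcal T|\le20$ for every distance-regular graph of diameter three.

Let $\beta$ be the beta invariant [5] of the matroid formed by the $2d+2$ rows of $\left(\begin{smallmatrix}I\\P\end{smallmatrix}\right)$. Multiplicities are defined in §8. *Balanced splits* are defined in §2, and their existence can be checked from $P$ by linear algebra.

**Theorem 3.** Counted with multiplicity, $\mathcal T$ has at most $\beta\le\binom{2d}d$ isolated points. If there is no balanced split, then $\mathcal T$ is finite and has exactly $\beta$ points. If all square minors of $P$ are nonzero, it has exactly $\binom{2d}d$ points.

**Corollary 4.** The following counts hold with multiplicity.

(a) Consider an antipodal distance-regular graph of diameter three with antipodal classes of size $r$. Then $\mathcal T$ has 12 points if the graph is bipartite, 14 if it is not bipartite and its second largest eigenvalue is $r-1$, and 16 otherwise.

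(b) If $q$ has a prime factor greater than $d$, then for the Hamming graph $H(d,q)$ the set $\mathcal T$ has $\binom{2d}d$ points.

Chan and Godsil close their paper by raising the possibility that every Bose–Mesner algebra equals $\mathbb C[W]$ for some type-II matrix $W$. This fails. It fails even for two classes, where the arXiv version of [3] states that it holds.

**Theorem 5.**

(a) The Bose–Mesner algebra of a primitive strongly regular graph is generated by a type-II matrix if and only if it contains no real Hadamard matrix. For example, that of the $4\times4$ rook's graph is not so generated.

(b) For every $d\ge2$, infinitely many symmetric $d$-class Bose–Mesner algebras are not generated by a type-II matrix.

### Sources of the method

Haagerup [8] used the fact that unbounded families of solutions produce vectors with disjoint supports. Lemma 7 below keeps track of every order of magnitude in such a family, and we combine it with tropical balancing. Tropical methods for critical points of products of linear forms appear in [1, 4]. Theorem 3 applies the theorem of Orlik and Terao [12], and its second assertion is a variant of Varchenko's result on unbalanced weights [13, §2].

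The families in Theorem 1(c) are easy to verify. The second appears in [10], and [9] already singles out amorphic schemes as a source of complex Hadamard matrices. The main new points are the dimension bound and the proof that nothing else attains it. We do not decide finiteness for all schemes with $d\ge4$.

## 2. Supports

For $X\in\mathcal A$ write
$$X=\sum_i x_i(X)A_i=\sum_j\lambda_j(X)E_j.$$
Let $\Omega=\{0,\dots,d\}\sqcup\{\hat0,\dots,\hat d\}$. Define linear forms and weights indexed by $\Omega$:
$$\ell_i=x_i,\quad \ell_i^*(Y)=x_i(Y^T),\quad w_i=k_i;\qquad\quad \ell_{\hat\jmath}=\lambda_j,\quad \ell^*_{\hat\jmath}=\lambda_j/n,\quad w_{\hat\jmath}=-m_j.$$
Computing $\operatorname{tr}(XY)/n$ in the two bases gives
$$\sum_{e\in\Omega}w_e\,\ell_e(X)\,\ell_e^*(Y)=0\qquad(X,Y\in\mathcal A).\tag{2}$$
By a dimension count, every linear relation among the $\ell_e$ has coefficients $(w_e\ell_e^*(Y))_e$ for some $Y\in\mathcal A$. If $W$ is type II and $Y=W^{(-)T}$, then $\ell_e(W)\ell^*_e(Y)=1$ for all $e$.

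A *support* is a set of the form $\operatorname{supp}X=\{e:\ell_e(X)\ne0\}$ with $X\in\mathcal A$. A union of supports is a support, as one sees by taking a generic linear combination. Since the $E_j$ are Hermitian,
$$\{e:\ell_e^*(Y)\ne0\}=\operatorname{supp}\overline Y^T.$$
Thus (2) implies the following.

**Lemma 6.** Two supports never meet in exactly one element.

The *weight* of $F\subseteq\Omega$ is $\sum_{e\in F}w_e$. So the weight of $\operatorname{supp}X$ is the number of nonzero entries in a row of $X$, minus the rank of $X$. A *balanced split* is a partition of $\Omega$ into two nonempty supports of weight zero.

Let $K$ be the field of complex Puiseux series in $t$, with valuation $\operatorname{ord}$.

**Lemma 7.** Let $W,Y\in\mathcal A\otimes K$ satisfy $\operatorname{ord}(\ell_e(W)\ell_e^*(Y)-1)>0$ for all $e$. Let $c_1<\dots<c_r$ be the distinct values of $\operatorname{ord}\ell_e(W)$, attained on the sets $F_1,\dots,F_r$. Then each $F_h$ has weight zero, and the sets $F_1\cup\dots\cup F_h$ and $F_h\cup\dots\cup F_r$ are supports.

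*Proof.* Let $W_h\in\mathcal A$ be the coefficient of $t^{c_h}$ in $W$, and let $Y_h$ be the coefficient of $t^{-c_h}$ in $Y$. Then
$$F_h\subseteq\operatorname{supp}W_h\subseteq F_1\cup\dots\cup F_h,\qquad F_h\subseteq\operatorname{supp}\overline Y_h^T\subseteq F_h\cup\dots\cup F_r.$$
Taking unions proves the assertion about supports. The product $\ell_e(W_h)\ell_e^*(Y_h)$ is 1 on $F_h$ and 0 elsewhere. So (2) shows that $F_h$ has weight zero. ∎

We call $W_1$ the *leading coefficient* of $W$. Its support is $F_1$, and it satisfies every homogeneous complex linear equation that $W$ satisfies.

## 3. Small supports of weight zero

We write subsets of $\Omega$ as $S\cup\hat T$ with $S,T\subseteq\{0,\dots,d\}$.

**Lemma 8.** If $i\ne0$ and $k_iI-A_i$ has nullity $r\ge2$, then its support has nonzero weight.

*Proof.* The regular digraph $A_i$ has $r$ components, each with at least $k_i+1$ vertices. Hence the rank satisfies $n-r\ge rk_i\ge2k_i\ge k_i+1$. Weight zero would force equality throughout, giving $k_i=1$, $r=2$ and $n=4$. ∎

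**Lemma 9.** A nonempty support of weight zero has at least four elements.

*Proof.* Let $\operatorname{supp}X=S\cup\hat T$ be a counterexample. Both $S$ and $T$ are nonempty.

Suppose $S=\{i\}$, so that we may take $X=A_i$. Since $|T|\le2$, we have $i\ne0$. As $A_i$ has trace zero, $A_i=k_iE_0+\mu E_j$ with $j\neq0$ and $k_i+\mu m_j=0$. Weight zero means $k_i=1+m_j$. So the algebraic integer $\mu$ equals $-1-1/m_j$, which forces $m_j=1$, $k_i=2$ and $\mu=-2$. Then $2n=\operatorname{tr}(A_iA_i^T)=8$, a contradiction.

Otherwise $|S|=2$ and we may take $X=E_j$. Here $j\ne0$, since $d\ge2$. So $X$ has nonzero diagonal and zero row sums, and is therefore a multiple of some $k_iI-A_i$. Its nullity is at least $d$, contradicting Lemma 8. ∎

**Lemma 10.** Let $d\ge3$. Suppose that $\operatorname{supp}X=\{0,a\}\cup\hat T$ has weight zero, with $a\neq0$ and $|T|=2$. Then $T=\{0,b\}$ for some $b$, the matrix $A_a$ is symmetric, and $X$ is a multiple of
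$$A_a+gI=gsE_0+sE_b,\qquad\text{where } s^2=n,\quad k_a=m_b=g(s-1).\tag{3}$$
The real numbers $g$ and $s$ have the same sign, and $g\ge1$ if $s>0$.

*Proof.* Scale $X$ to $A_a+gI$, where $g\ne0$. If $0\notin T$, then $g=-k_a$ and $X$ has nullity at least $d-1\ge2$, contradicting Lemma 8. Hence $X=(k+g)E_0+sE_b$ for some $b\ne0$ and $s\ne0$, where $k=k_a=m_b$.

Since $d\ge3$, there is a primitive idempotent other than $E_0$, $E_b$ and $\overline{E_b}$. It is annihilated by $X$ and $\overline X$, hence by $X-\overline X=(g-\bar g)I$. So $X$ is real. It follows that $s$ is real and $E_b=\overline{E_b}=E_b^T$, so $A_a$ is symmetric.

The traces of $X$ and $X^2$ give
$$(n-1)g=k(1+s),\qquad n(k+g^2)=(k+g)^2+ks^2.$$
Substituting the first equation into the second yields $n-s^2=k-g(s-1)$. Multiplying by $1+s$ and using the first equation again gives
$$(1+s-g)(n-s^2)=0.$$
If $g=1+s$, then $k=n-1$, which is impossible. So $s^2=n$ and $k=g(s-1)$.

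Since $|s|>2$, the signs of $g$ and $s$ agree. If $s>0$, then $-g$ is the least eigenvalue of a graph with an edge, so $g\ge1$. ∎

The index $a$ determines $g$, $s$ and $b$ in (3), because $-g$ is the eigenvalue of $A_a$ on exactly $d-1\ge2$ of the idempotents $E_1,\dots,E_d$.

**Lemma 11.** Let $d\ge3$. If the conclusion of Lemma 10 holds for $d-1$ indices $a$, with pairwise distinct indices $b$, then the scheme is amorphic.

*Proof.* For two such indices, the trace of $(A_a+gI)(A_{a'}+g'I)$ gives $ngg'=gg'ss'$. So $s=s'$. Now subtract the $d-1$ identities (3) from
$$\sum_{i\ge1}A_i+(s+1)I=(s+1)sE_0+s\sum_{j\ge1}E_j.$$
The result is (1) for the remaining index. ∎

## 4. The dimension bound

The forms $\ell_e$ embed the set $\mathbb C^*\mathcal T$ of all type-II matrices in $\mathcal A$ as a closed subvariety of $(\mathbb C^*)^\Omega$. Let $Z$ be an irreducible component. Its tropicalization $\Sigma\subseteq\mathbb R^\Omega$ is the closure of
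$$\{(\operatorname{ord}\ell_e(W))_e:W\in Z(K)\}.$$
We use two standard theorems [11, Theorems 3.2.3 and 3.3.5].

- Every rational point of $\Sigma$ is the valuation vector of a point of $Z(K)$.
- The set $\Sigma$ is the union of the cones of a rational fan of pure dimension $\dim Z$. This fan, and any subdivision of it, is balanced with positive weights. In particular, at each codimension-one cone, a combination with positive coefficients of the directions into the adjacent maximal cones lies in the span of that cone.

We also need an elementary observation.

**(C)** If $v_e=v_f$ for all $v\in\Sigma$, then $\ell_e/\ell_f$ is constant on $Z$.

Indeed, a nonconstant regular function on $Z$ takes the value $t$ somewhere on $Z(K)$.

**Proof of Theorem 1(a).** Apply Lemma 7 to $W\in Z(K)$ and $Y=W^{(-)T}$. Each $F_h$ has weight zero and so has at least two elements. If $r\ge2$, then $F_1$ and $F_r$ each have at least four elements by Lemma 9, and therefore
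$$2d+2\ge8+2(r-2).\tag{4}$$
In all cases $r\le d-1$. So every vector in $\Sigma$ has at most $d-1$ distinct coordinates. This gives $\dim Z\le d-1$, and $\dim\mathcal T\le d-2$. ∎

**In the rest of §§4–7, assume that $d\ge3$ and $\dim Z=d-1$.**

An ordered partition $(F_1,\dots,F_r)$ of $\Omega$ defines a relatively open $r$-dimensional cone. It consists of the vectors that are constant on each block, with values strictly increasing from block to block. Subdivide $\Sigma$ by these cones. Only cones with $r\le d-1$ meet $\Sigma$.

If $\Sigma$ meets such a cone with $r=d-1$, then it contains that cone. Otherwise, by purity, there would be a codimension-one wall inside the cone with $\Sigma$ on only one side, contrary to balancing.

Call $(F_1,\dots,F_{d-1})$ a *flag* if its cone lies in $\Sigma$. Then $\Sigma$ is the union of the closures of the cones of the flags. Lemma 7 applies to every flag, and equality in (4) shows that the block sizes are
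$$(4,2,\dots,2,4).$$

Fix a flag and an index $h\le d-2$, and merge $F_h$ and $F_{h+1}$ into one block $G$. Because the block sizes are fixed, the flags refining the merged partition are exactly those that agree with the given flag outside positions $h,h+1$. Call them its *$h$-neighbours*; they include the flag itself. Balancing at the cone of the merged partition says:

**(B)** Some combination, with positive coefficients, of the indicator vectors of the $h$-th blocks of all the $h$-neighbours is constant on $G$. By complementation, the same holds for their $(h+1)$-st blocks.

## 5. Equality when $d\ge4$

Let $d\ge4$. At least one of the positions $h,h+1$ then has blocks of size two. Choose such a position.

Two different $h$-neighbours have disjoint blocks in that position. Otherwise the first $h$ blocks of one and the last $d-1-h$ blocks of the other would form two supports meeting in exactly one element.

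By (B), the blocks in that position also cover $G$. So they partition $G$ into pairs. We call this the *exchange partition* at $h$.

Let $\mathbf p=(p_0,\dots,p_d)$ be an ordered partition of $\Omega$ into pairs. Call $\mathbf p$ *good* if
$$[\mathbf p]=(p_0\cup p_1,\ p_2,\ \dots,\ p_{d-2},\ p_{d-1}\cup p_d)$$
is a flag whose exchange partitions at $1$ and $d-2$ are $\{p_0,p_1,p_2\}$ and $\{p_{d-2},p_{d-1},p_d\}$. Every flag equals $[\mathbf p]$ for some good $\mathbf p$.

**Lemma 12.** Every reordering of a good $\mathbf p$ is good.

*Proof.* It suffices to treat an ordering $\mathbf q$ obtained by swapping two consecutive pairs. Then $[\mathbf q]$ is a flag, by the definition of exchange partitions.

The exchange partition of $[\mathbf q]$ at $1$ has the form $\{u,u',q_2\}$ with $u\cup u'=q_0\cup q_1$. Suppose that $u\notin\{q_0,q_1\}$. Then $u$ has one element in each of $q_0$ and $q_1$. Also $u\cup q_2$ is the first block of a flag, so it is a support.

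Both $q_0$ and $q_1$ belong to $\{p_0,p_1,p_2\}$. Let $p$ be the third member. Since $\mathbf p$ is good, $H=q_0\cup p$ is the first block of a flag. So $H$ and $\Omega\setminus H$ are supports. Each contains exactly one element of $u$, and one of them is disjoint from $q_2$. That one meets $u\cup q_2$ in exactly one element, contradicting Lemma 6.

Thus the exchange partition at $1$ is $\{q_0,q_1,q_2\}$. The same argument applies at the other end. ∎

Fix a good $\mathbf p$. By Lemma 12, each of its pairs is a block of some flag, and so has weight zero. The pairs are therefore $\{i,\widehat{\pi(i)}\}$ for a permutation $\pi$ of $\{0,\dots,d\}$. Lemma 12 also shows that the union of any two pairs is the first block of a flag, and hence a support.

Apply Lemma 10 to the union of the pairs containing $0$ and $a$, for each $a\ne0$. We get $0\in\{\pi(0),\pi(a)\}$ for every $a\neq0$, so $\pi(0)=0$. Moreover (3) holds for every $a\ne0$, with $b=\pi(a)$. By Lemma 11, **the scheme is amorphic**.

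We have also proved the following, which is needed in §7.

**(D)** The elements $0$ and $\hat0$ share a block in every flag, and some flag has first block of the form $\{0,a,\hat0,\hat b\}$.

## 6. Equality when $d=3$

Let $d=3$. By Lemma 9, both sides of a balanced split have four elements. Let $F=S\cup\hat T$ be the side containing $0$. We have $S\ne\{0\}$, since $\operatorname{supp}I$ has five elements, and $T\ne\emptyset$. This leaves two kinds of balanced split, each labelled by a pair $(a,b)$ of nonzero indices.

- **First kind** ($|S|=2$). Here $F=\{0,a,\hat0,\hat b\}$, and Lemma 10 applies.
- **Second kind** ($|S|=3$). Here $F=\operatorname{supp}E_b$ and $\Omega\setminus F=\operatorname{supp}A_a=\{a\}\cup\{\hat\jmath:j\ne b\}$. Thus $P_{ba}=0$ and $k_a+m_b=n$.

By Lemma 6, a side of one balanced split meets a side of a different one in exactly two elements. So the $\pm1$-vectors of different splits are orthogonal to each other, and they are orthogonal to the constant vector. It follows from (B) that if $(F,\Omega\setminus F)$ is a flag, then so is $(\Omega\setminus F,F)$. In that case we say that the split *occurs*. At least one split occurs.

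The same intersection condition shows that two splits of the same kind have $a\ne a'$ and $b\ne b'$. Two splits of the second kind would then give
$$2n=k_a+k_{a'}+m_b+m_{b'}<2n.$$
So there is at most one split of the second kind. If there are two of the first kind, the scheme is amorphic by Lemma 11. Two cases remain.

### Exactly one split of each kind occurs

Let the split of the first kind have label $(a,b)$, and the other have label $(a',b')$. The intersection condition says that either $(a,b)=(a',b')$, or both $a\ne a'$ and $b\ne b'$.

If $(a,b)=(a',b')$, then $0=P_{ba}=s-g$. So $s^2=k_a+m_b=2s(s-1)$, which gives $n=4$.

Otherwise $\hat0$ and $\hat b$ lie on the same side of both splits. By (C), $\lambda_0/\lambda_b$ is constant on $Z$. Since $A_a+gI$ is, up to a scalar, the leading coefficient of a point of $Z(K)$, the constant is $g$.

The equation $\lambda_0=g\lambda_b$ therefore holds for all leading coefficients. Up to scalars, these include $A_a+gI$, the matrix $A_{a'}$, and a combination with nonzero coefficients of $A_{a'}$ and the third nontrivial adjacency matrix. Their span contains $J+(g-1)I$. Hence $n+g-1=g(g-1)$, that is, $g=1\pm s$.

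Now $g=1+s$ gives $k_a=n-1$, while $g=1-s$ has sign opposite to $s$. So this case is impossible.

### Exactly one split occurs

Let $X$ and $X'$ be leading coefficients with supports $F=S\cup\hat T\ni0$ and $\Omega\setminus F$. By (C), the ratios of coordinates within each side are constant on $Z$. Hence $Z$ lies in the plane spanned by $X$ and $X'$. Since $\dim Z=2$, every $\alpha X+\alpha'X'$ with $\alpha\alpha'\ne0$ is type II.

Let $X^\dagger$ denote the transpose of $X$ with its nonzero entries inverted. Comparing coefficients in
$$(\alpha X+\alpha'X')(X^\dagger/\alpha+X'^\dagger/\alpha')=nI$$
gives
$$X'X^\dagger=XX'^\dagger=0,\qquad X'X'^\dagger=n\sum_{j\notin T}E_j.\tag{5}$$

*Suppose the split is of the second kind.* Take $X'=A_a$. Then $A_aA_a^T=n(I-E_b)$, and row sums give $k_a^2=n$. The matrix $I-E_b$ is thus symmetric, nonnegative and stochastic. Its eigenvalue 1 has multiplicity $n-m_b=k_a$, so its graph has $k_a$ components. Some row therefore has at most $n/k_a=k_a$ nonzero entries.

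On the other hand, $\operatorname{supp}E_b=F$ shows that each row has $n-k_a$ nonzero entries. Hence $k_a^2\le2k_a$ and $n\le4$, a contradiction.

*Suppose the split is of the first kind.* Renumber so that $a=b=1$, and take $X=A_1+gI$ and $X'=A_2+cA_3$. Both $X$ and $X^\dagger=A_1+g^{-1}I$ annihilate $X'$, so $g=\pm1$. The matrix $X'$ has zero row sums, and by (5) so does $X'^\dagger$:
$$k_2+ck_3=k_2+c^{-1}k_3=0.$$
Hence $c=-1$.

If the scheme is nonsymmetric, then $A_3=A_2^T$, because $A_1$ is symmetric. We have $XX'=0$, and $X+X'$ is a type-II matrix with entries $\pm1$. So the scheme is of skew type, with $\varepsilon=g$, and $Z$ consists of the nonzero multiples of the second family in Theorem 1(c).

If the scheme is symmetric, then $X'^2=n(E_2+E_3)$ and $\operatorname{tr}X'=0$. After renumbering, $A_2-A_3=s(E_2-E_3)$. Add $A_2+A_3=J-I-A_1$ and use (3) to get
$$2A_2+(s+1-g)I=(s+1-g)sE_0+2sE_2.$$
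The same identity holds with the index 3 in place of 2. So (1) holds, and the scheme is amorphic.

## 7. Completion of the proof of Theorem 1

Sections 5 and 6 prove the "only if" part of (b).

For a scheme of skew type, put $X=\varepsilon I+A_1$ and $X'=A_2-A_3$. Then $XX'=0$ and $X^2+X'X'^T=nI$, so $X+xX'$ is type II for every $x\ne0$. By §6, this gives the only curve in $\mathcal T$.

For an amorphic scheme, let $W=\sum x_iA_i$ and $\delta=x_0-\sum_{i\ge1}g_ix_i$. By (1),
$$\lambda_0(W)=\delta+s(x_0-\delta),\qquad\lambda_i(W)=\delta+sx_i\quad(i\ge1).\tag{6}$$
Suppose that all $x_i$ are nonzero and
$$x_0=\sum_{i\ge1} g_ix_i,\qquad x_0^{-1}=\sum_{i\ge1} g_ix_i^{-1}.\tag{7}$$
Then $\lambda_j(W)=sx_j$ and $\lambda_j(W^{(-)})=s/x_j$ for all $j$, so $W$ is type II.

Eliminating $x_0$ identifies the solutions of (7) with the zeros in $(\mathbb C^*)^d$ of $(\sum g_ix_i)(\sum g_ix_i^{-1})-1$. This Laurent polynomial has at least two terms, so its zero set is nonempty of pure dimension $d-1$. Modulo scalars, the dimension is $d-2$. This proves (b).

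It remains to show that, in an amorphic scheme, every component $Z$ of dimension $d-1$ satisfies (7).

First, $P$ has no zero entry. The only possibility would be $s-g_i=0$. The other $g_j$ would then sum to 1. But there are at least two of them, and they are either all negative or all at least 1, as in Lemma 10.

So for $d=3$ there is no split of the second kind. Thus (D) holds for $d=3$ as well as for $d\ge4$. By (C), $\lambda_0/x_0$ is constant on $Z$. The leading coefficient $A_a+g_aI$ shows that the constant is $s$. For $W\in Z$ we therefore have
$$\lambda_0(W)=sx_0,\qquad \lambda_0(W^{(-)})=\frac{n}{sx_0}=\frac{s}{x_0}.$$
Since $s\ne1$, (6) turns these two equations into (7). ∎

## 8. Counting

Let
$$U=\{W\in\mathcal A:x_0(W)=1,\ \ell_e(W)\ne0\text{ for all }e\}.$$
This is the complement of an essential hyperplane arrangement in $\mathbb C^d$. For $u\in\mathbb C^\Omega$ with $\sum u_e=0$, put $f_u=\sum u_e\log\ell_e$. A point $W\in U$ is critical for $f_u$ exactly when
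$$\sum_eu_e\frac{\ell_e(X)}{\ell_e(W)}=0\qquad\text{for all }X\in\mathcal A.\tag{8}$$
For $u=w$, the left side equals $\operatorname{tr}\big(X(W^{(-)T}/n-W^{-1})\big)$. Hence **$\mathcal T$ is the critical set of $f_w$**.

The *multiplicity* of an isolated point of $\mathcal T$ is its multiplicity as a zero of $df_w$. Under a small perturbation of $w$, such a point splits into that many critical points, counted with multiplicity.

Orlik and Terao [12] proved that for generic $u$ the function $f_u$ has exactly $|\chi(U)|$ critical points, all nondegenerate. This Euler characteristic is the beta invariant
$$\beta=(-1)^{d+1}\sum_{G\subseteq\Omega}(-1)^{|G|}\operatorname{rank}\{\ell_e:e\in G\}.\tag{9}$$
For any ordering of $\Omega$, the invariant $\beta$ counts the bases of internal activity 1 and external activity 0. Each such basis contains the first element and omits the second. So $\beta\le\binom{2d}d$, and equality holds for the uniform matroid.

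**Proof of Theorem 3.** The upper bound follows by perturbing $w$ to a generic $u$.

Assume there is no balanced split. We claim that, for $u$ near $w$, all critical points of $f_u$ lie in a fixed compact subset of $U$. If not, the curve selection lemma gives Laurent series $W(t)\in U(K)$ and $u(t)$ satisfying (8), with $u(0)=w$ and with the orders of the $\ell_e(W)$ not all equal.

Equation (8) is a linear relation among the $\ell_e$. So there is $Y\in\mathcal A\otimes K$ with $u_e/\ell_e(W)=w_e\ell_e^*(Y)$ for all $e$. Then $\ell_e(W)\ell_e^*(Y)=u_e/w_e=1+O(t)$. Lemma 7 now gives the balanced split $\{F_1,\Omega\setminus F_1\}$, a contradiction.

Thus $\mathcal T$ is a compact affine variety, hence finite. Moreover, all critical points of $f_u$ approach $\mathcal T$ as $u\to w$. The total multiplicity is therefore $\beta$.

If all square minors of $P$ are nonzero, the matroid is uniform. Every nonempty support then has at least $d+2$ elements, so there is no balanced split. ∎

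**Proof of Corollary 4(a).** Let there be $N$ antipodal classes, so $n=Nr$. It is standard [7] that $2\le r\le N-1$, that the eigenvalues are $N-1>\theta>-1>\tau$ with $\theta\tau=1-N$, and that
$$P=\begin{pmatrix}1&N-1&(N-1)(r-1)&r-1\\1&-1&1-r&r-1\\1&\theta&-\theta&-1\\1&\tau&-\tau&-1\end{pmatrix}.$$

Since $P$ has no zero entry, any balanced split is of the first kind. Then $A_a$ has the eigenvalue $-g$ on two nontrivial idempotents. Either $a=3$, $g=1$ and $s=r$, or $a=2$, $g=r-1$ and $s=N$. In both cases $s^2=Nr$ forces $r=N$. So there is no balanced split, and it remains to compute $\beta$.

We have $(P^{-1})_{ij}=m_jP_{ji}/(nk_i)$, so $P^{-1}$ has no zero entry either. Every nonempty support therefore has at least four elements. It follows that any five of the $\ell_e$ span the dual of $\mathcal A$. By the description of linear relations after (2), any three are independent. Comparing (9) with the uniform case gives $\beta=20-z$, where $z$ is the number of dependent 4-sets. Equivalently, $z$ is the number of vanishing square minors of $P$.

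Only $2\times2$ minors can vanish. By Jacobi's complementary minor identity and the formula for $P^{-1}$, such a minor vanishes exactly when the complementary minor does. Exactly one of the two uses the all-ones column. Hence $z$ is twice the number of pairs of equal entries within the other three columns.

The column of $A_1$ has no such pair, and that of $A_3$ has two. In the column of $A_2$, the only possible coincidences are $\theta=r-1$ and $-\tau=(N-1)(r-1)$. Since $|\tau|\le N-1$, the latter means $r=2$ and $\tau=1-N$. This is the bipartite case, and then $\theta=1=r-1$ as well. So $z$ is 8, 6 and 4 in the three cases stated. ∎

**Proof of Corollary 4(b).** The Krawtchouk formula for the eigenmatrix is
$$\frac{P_{ji}}{k_i}=\sum_{h=0}^d\binom jh\binom ih\binom dh^{-1}\Big(\frac q{1-q}\Big)^h.$$
Let $p>d$ be a prime dividing $q$. Expand an $r\times r$ minor of this matrix by the Cauchy–Binet formula, as a sum over $r$-sets of indices $h$.

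Consider the term for $\{0,\dots,r-1\}$. Each of its two determinants of binomial coefficients is a Vandermonde determinant in distinct elements of $\{0,\dots,d\}$, divided by $\prod_{h<r}h!$. Both are therefore $p$-adic units, as are all the $\binom dh$. Every other term has strictly larger $p$-adic valuation. So the minor is nonzero, and Theorem 3 applies. ∎

## 9. Generation by a type-II matrix

A matrix $W\in\mathcal A$ generates $\mathcal A$ exactly when $\lambda_0(W),\dots,\lambda_d(W)$ are distinct.

**Proof of Theorem 5(a).** For a primitive strongly regular graph, $P$ and $P^{-1}$ have no zero entries. So all square minors of $P$ are nonzero, and $\mathcal T$ has six points counted with multiplicity.

Up to sign, the Hessian of $f_w$ at $W\in\mathcal T$ is the form induced on $\mathcal A/\mathbb CW$ by
$$\mathcal H(X,X')=\sum_ik_i\frac{x_i(X)x_i(X')}{x_i(W)^2}-\sum_jm_j\frac{\lambda_j(X)\lambda_j(X')}{\lambda_j(W)^2}.$$
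The multiplicity of $W$ is 1 if $\mathcal H$ has rank 2. It is at least 4 if $\mathcal H=0$, because both partial derivatives of $f_w$ then vanish to order at least two.

Suppose $W\in\mathcal T$ is a real Hadamard matrix. Then $x_i(W)^2=1$ and $\lambda_j(W)^2=n$, so $\mathcal H=0$ by (2). Thus $W$ has multiplicity at least 4. Together with the two Potts matrices $I+x(J-I)$, where $x+x^{-1}=2-n$, it exhausts $\mathcal T$. Each of these three matrices has only two distinct eigenvalues, so none generates $\mathcal A$.

Now suppose $\mathcal A$ contains no real Hadamard matrix. Let $W=I+xA_1+yA_2\in\mathcal T$ be a non-generator, so that it has two distinct eigenvalues. Then $W^{(-)}=nW^{-1}$ lies in the span of $I$ and $W$, which forces $y=\pm x$.

Thus $W=I+xC$, where $C=A_1\pm A_2$ satisfies $C^2=\gamma C+(n-1)I$ for some $\gamma$. The type-II condition is $x+x^{-1}=-\gamma$. So $\mathcal T$ contains at most four non-generators, and each has $x^2\ne1$. It suffices to show that each has multiplicity 1.

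Choose a nonzero real $R\in\mathcal A$ with $\operatorname{tr}R=\operatorname{tr}(RC)=0$. Then $x_0(R)=0$. The matrix $C$ has the same eigenvalue $c$ on two of the three primitive idempotents. The third lies in the span of $I$ and $C$, so $R$ annihilates it. Using $n=(1+xc)(1+c/x)$, we obtain
$$\mathcal H(R,X)=\Big(\frac1{x^2}-\frac n{(1+xc)^2}\Big)\frac{\operatorname{tr}(RX)}n=\frac{1-x^2}{x^2(1+xc)}\cdot\frac{\operatorname{tr}(RX)}n.$$
Hence $\mathcal H(R,R)\ne0$ and $\mathcal H(R,I)=0$. Finally,
$$\mathcal H(I,I)=1-\operatorname{tr}(W^{-2})=\frac{n-1}n(1-x^{-2})\ne0.$$
So $\mathcal H$ has rank 2. The non-generators have total multiplicity at most four, and hence $\mathcal T$ contains a generator.

For the $4\times4$ rook's graph, $J-2A_1$ is a Hadamard matrix, which gives the example. ∎

**Proof of Theorem 5(b).** Let $\mathcal B$ be a symmetric Bose–Mesner algebra with $d-2$ classes on $p$ points, where $p=1$ if $d=2$. For $m\ge3$, the matrices
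$$W=I_2\otimes I_m\otimes B+c\,I_2\otimes(J_m-I_m)\otimes J_p+b\,(J_2-I_2)\otimes J_m\otimes J_p,$$
with $B\in\mathcal B$ and $b,c\in\mathbb C$, form a symmetric $d$-class Bose–Mesner algebra (a wreath product). It has $n=2h$ points, where $h=mp$.

Let $\rho$ be the row sum of $B$ plus $(m-1)pc$. On the three primitive idempotents
$$\frac{J}{n},\qquad\Big(I_2-\frac{J_2}2\Big)\otimes\frac{J_m}m\otimes\frac{J_p}p,\qquad I_2\otimes\Big(I_m-\frac{J_m}m\Big)\otimes\frac{J_p}p,$$
the matrix $W$ has eigenvalue $\rho+hz$, with $z=b,-b,-c$ respectively.

Suppose $W$ is type II, and define $\rho'$ in the same way for $W^{(-)}$. Each of these three values of $z$ satisfies $(\rho+hz)(\rho'+h/z)=n$, that is,
$$h\rho'z^2+(\rho\rho'+h^2-n)z+h\rho=0.$$
This polynomial is nonzero, because $h^2\ne n$. So two of the three values of $z$ coincide. Hence $W$ has equal eigenvalues on two primitive idempotents and does not generate the algebra. ∎
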